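\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Y}{\mathbb Y}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sch}{\mathbb S}
\newcommand{\Nt}{\widetilde{\mathcal N}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Monomial positivity in Young graph and pure resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the conjecture of Bufetov and Gorin that the quadratic expressions in Schur functions
behind stochastic monotonicity in the Young graph are monomial positive. These expressions are not
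Schur positive, and total positivity does not account for their sign.

The conjecture is one case of a general theorem: every one-element exchange Pl\"ucker relation for
Schur polynomials, once weighted by a third Schur polynomial and truncated, expands positively in
Hall--Littlewood polynomials. The proof uses pure free resolutions and the Springer resolution. We
also show that for every extreme character of the infinite symmetric group the growth of Young
diagrams preserves the dominance order, and increasing functions of the diagram are positively
correlated.
\end{abstract}

\section{Introduction}

\subsection{Problem setup and results}

We identify partitions with Young diagrams and write $\Y_n$ for the set of diagrams with $n$ boxes.
A box $a\notin\nu$ is \emph{addable} to a diagram $\nu$ if the union $\nu+a$ is a diagram. Addable
boxes lie in distinct rows, so they are ordered from top to bottom, and any number of them can be
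added at once. The edges $\nu\nearrow\nu+a$ form the Young graph, and $\dim\lambda$ is the number of
increasing paths in it from $\emptyset$ to $\lambda$.

In the \emph{dominance order} on $\Y_n$, the relation $\lambda\ge\mu$ means that
$\lambda_1+\dots+\lambda_l\ge\mu_1+\dots+\mu_l$ for all $l$. One probability measure on $\Y_n$
\emph{dominates} another if it gives a larger or equal mean to every increasing function.

Let $\Lambda$ be the algebra of symmetric functions, with power sums $p_m$ and Schur functions
$s_\lambda$, see \cite[Chapter I]{M}. A symmetric function or Laurent polynomial is \emph{monomial
positive} if all its coefficients are nonnegative.

Bufetov and Gorin \cite{BG} showed that the canonical random step down the Young graph preserves
the dominance order, and they derived the Thoma theorem \cite{T} from this. Their argument rests on
an inequality between two products of Schur polynomials at the point $(1,\dots,1)$. They proposed to
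strengthen it in two directions. The first replaces Schur polynomials by Hall--Littlewood
polynomials. It was aimed at Kerov's conjecture, which Matveev \cite{Mat} later proved by other
means. The second, \cite[Conjecture 2.2]{BG}, says that the inequality holds separately for each
monomial. As far as we know it has remained open, and our first result settles it.

\begin{theorem}\label{Th_mono}
Let $a,b,c$ be three distinct boxes addable to a Young diagram $\nu$, with $b$ lying between $a$ and
$c$. Then
\begin{equation}\label{eq_D}
 s_{\nu+a+b}\,s_{\nu+c}-s_{\nu+a+c}\,s_{\nu+b}
\end{equation}
is monomial positive.
\end{theorem}

In the notation of \cite{BG}, the box $a$ is $\lambda\setminus\mu=\hat\lambda\setminus\hat\mu$, and
$b,c$ are the two positions of the moving box. The two halves of their conjecture correspond to $a$
being the highest or the lowest of the three boxes.

Much is known about differences of products of Schur functions. The principal tools are the
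Temperley--Lieb immanants of Rhoades and Skandera \cite{RS}, the cell transfer of Lam and Pylyavskyy
\cite{LP}, and the Schur positivity theorem of Lam, Postnikov and Pylyavskyy \cite{LPP}. Recent
advances include \cite{Sp}, \cite{CCPS} and \cite{LN}. The expression \eqref{eq_D} differs from
those treated there in that it is not Schur positive. For $\nu=(2,1)$ and three variables it equals
\begin{equation}\label{eq_example}
 s_{32}\,s_{211}-s_{311}\,s_{22}=s_{441}-s_{333}.
\end{equation}
Moreover, its analogue for the minors of a general totally positive matrix can be negative, see
Remark \ref{Rem_TP}.

The inequality \eqref{eq_D} also controls the steps \emph{up} the Young graph. Let $\Omega$ be the
set of pairs $\omega=(\alpha,\beta)$ of nonincreasing nonnegative sequences with
$\sum(\alpha_i+\beta_i)\le1$. We write $f(\omega)$ for the image of $f\in\Lambda$ under the
homomorphism
\[
 p_1\mapsto1,\qquad p_m\mapsto\sum_i\alpha_i^m+(-1)^{m-1}\sum_i\beta_i^m\quad(m\ge2).
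\]
By the Thoma theorem, the extreme characters of the infinite symmetric group correspond to the
systems of probability measures $M_n^\omega(\lambda)=\dim\lambda\cdot s_\lambda(\omega)$ on $\Y_n$.
These measures are the marginals of the Markov chain with transition probabilities
\[
 p^\omega(\mu,\lambda)=s_\lambda(\omega)/s_\mu(\omega),\qquad\mu\nearrow\lambda.
\]

\begin{theorem}\label{Th_growth}
Let $\omega\in\Omega$ and $n\ge1$.
\begin{enumerate}
\item If $\mu\ge\hat\mu$ both lie in the support of $M_n^\omega$, then $p^\omega(\mu,\cdot)$
dominates $p^\omega(\hat\mu,\cdot)$.
\item Any two increasing functions on $\Y_n$ have nonnegative covariance under $M_n^\omega$.
\end{enumerate}
\end{theorem}

For example, the lengths of the first row and of the first column have nonpositive covariance. For
the Plancherel measure, $\omega=(0,0)$, the inequality needed in the proof is already in \cite{BG}.

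\subsection{$t$--Deformation and Pl\"ucker relations}

Our main theorem is best stated for Schur polynomials indexed by sets. For
$S=\{u_1>\dots>u_n\}\subset\Z$ put
\[
 s_S(x_1,\dots,x_n)=\frac{\det[x_j^{u_i}]_{i,j=1}^n}{\prod_{i<j}(x_i-x_j)},
 \qquad n_S(u)=|\{v\in S\mid v<u\}|.
\]
Thus $s_S$ is the Schur Laurent polynomial of highest weight
$\lambda(S)=(u_1-n+1,u_2-n+2,\dots,u_n)$. We write $S\cup u$ and $S\setminus u$ without braces. For
$|I|=N+1$ and $|J|=N-1$, the Pl\"ucker relation in the variables $x=(x_1,\dots,x_N)$ is
\begin{equation}\label{eq_Pl}
 \sum_{u\in I\setminus J}(-1)^{n_I(u)-n_J(u)}\,s_{I\setminus u}(x)\,s_{J\cup u}(x)=0.
\end{equation}

The Hall--Littlewood polynomials $P_\kappa(x;t)$, with integers $\kappa_1\ge\dots\ge\kappa_N$, form a
basis of symmetric Laurent polynomials over $\Z[t]$, see \cite[Chapter III]{M}. One has
$s_\lambda=\sum_\kappa K_{\lambda\kappa}(t)P_\kappa$, where $K_{\lambda\kappa}(t)$ are the
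Kostka--Foulkes polynomials. At $t=1$ the $P_\kappa$ become the monomial symmetric polynomials.

\begin{theorem}\label{Th_main}
Let $N\ge1$, $k\ge0$, and let $I,J,L\subset\Z$ be any sets with $|I|=N+1$, $|J|=N-1$, $|L|=k$. Put
$d(u)=n_I(u)-n_J(u)-n_L(u)$. Then all coefficients of
\begin{equation}\label{eq_main}
 \sum_{\substack{u\in I\setminus(J\cup L)\\ d(u)\ge0}}(-1)^{d(u)}\,
 s_{L\cup u}(1,t,\dots,t^k)\;s_{I\setminus u}(x)\,s_{J\cup u}(x)
\end{equation}
in the basis $P_\kappa(x;t)$ belong to $\Z_{\ge0}[t,t^{-1}]$. In particular,
\begin{equation}\label{eq_main1}
 \sum_{\substack{u\in I\setminus(J\cup L)\\ d(u)\ge0}}(-1)^{d(u)}
 \prod_{l\in L}|u-l|\;s_{I\setminus u}(x)\,s_{J\cup u}(x)
\end{equation}
is monomial positive.
\end{theorem}

For $L=\emptyset$ this is a partial sum of \eqref{eq_Pl}. Such sums have been studied in the theory
of total positivity, see \cite{SV}. The new phenomenon appears for nonempty $L$: the weights in
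\eqref{eq_main1} depend on the distances between the indices, and not just on their order.

As an illustration, take $I=\{0,1,2,3\}$, $J=\{4,5\}$, $L=\{1,2\}$. Then \eqref{eq_main} is
$s_{441}-t^3s_{333}$, a deformation of \eqref{eq_example}. Here the coefficient of $P_{333}$ cancels
exactly, because $K_{441,333}(t)=t^3$.

A suitable choice of $L$ leaves only two terms, and the resulting inequality is sharp. We denote
disjoint unions by juxtaposition.

\begin{corollary}\label{Cor_two}
Let $A$, $W$, $Y$, $\{u,v\}$ be disjoint subsets of $\Z$ with $|W|=|Y|=k$ and $|A|=N-k-1$. Suppose
that $u<v$ and that $v<y$ for all $y\in Y$. Then
\[
 s_{AWv}\,s_{AYu}-\theta\,s_{AWu}\,s_{AYv},\qquad\text{where}\quad
 \theta=\prod_{w\in W}\frac{|v-w|}{|u-w|},
\]
is monomial positive. For any fixed $A,W,u,v$, no larger constant works for all $Y$.
\end{corollary}

Our method comes from the theory of Betti numbers of graded modules \cite{ES}, \cite{BS}. Eisenbud
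and Schreyer \cite{ES} obtain linear inequalities between Betti numbers by tensoring a free
resolution with a suitable vector bundle and taking cohomology. We apply their idea to the
equivariant resolutions of Eisenbud, Fl{\o}ystad and Weyman \cite{EFW}, pulled back to a variety
built from the Springer resolution. The pull-back remains a resolution, and Broer's vanishing
theorem \cite{Br} converts this into Hall--Littlewood positivity. The Hall--Littlewood conjectures
of \cite{BG} are different statements from Theorem \ref{Th_main}, and we do not address them.

In Section \ref{Sec_mono} we deduce Corollary \ref{Cor_two} and Theorem \ref{Th_mono} from Theorem
\ref{Th_main}. Section \ref{Sec_bundles} states the geometric results that we use, and Section
\ref{Sec_proof} proves Theorem \ref{Th_main}. Theorem \ref{Th_growth} is proved in Section
\ref{Sec_growth}.

\section{Monomial positivity in Young graph}\label{Sec_mono}

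\subsection{Elementary exchanges}

We begin with the relation \eqref{eq_Pl} and a companion identity, which is needed in Section
\ref{Sec_growth}. The symbol $x\setminus x_j$ stands for the list $x$ with $x_j$ omitted.

\begin{lemma}\label{Lem_Pl}
For $|I|=N+1$ and $|J|=N-1$, the relation \eqref{eq_Pl} holds, and
\begin{equation}\label{eq_Pl1}
 -\sum_{u\in I\setminus J}(-1)^{n_I(u)-n_J(u)}\,u\,s_{I\setminus u}(x)\,s_{J\cup u}(x)
 =\sum_{j=1}^Nx_j\,s_I(x_j,x)\,s_J(x\setminus x_j).
\end{equation}
\end{lemma}
\begin{proof}
Let $D_S$ and $\Delta$ be the numerator and the denominator in the definition of $s_S$. Laplace
expansion gives
\begin{gather*}
 D_I(z,x)=\sum_{u\in I}(-1)^{N-n_I(u)}z^uD_{I\setminus u}(x),\\
 \sum_{j=1}^N(-1)^{j-1}x_j^u\,D_J(x\setminus x_j)=(-1)^{N-1-n_J(u)}D_{J\cup u}(x),
\end{gather*}
where the last expression is read as $0$ for $u\in J$. Hence, for $\epsilon=0,1$,
\[
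 -\sum_{u\in I\setminus J}(-1)^{n_I(u)-n_J(u)}u^\epsilon D_{I\setminus u}D_{J\cup u}
 =\sum_{j=1}^N(-1)^{j-1}D_J(x\setminus x_j)\bigl[(z\partial_z)^\epsilon D_I(z,x)\bigr]_{z=x_j}.
\]
Now $D_I(z,x)=s_I(z,x)\Delta(x)\prod_i(z-x_i)$. For $\epsilon=0$ each bracket vanishes. For
$\epsilon=1$ it equals $x_j\,s_I(x_j,x)\Delta(x)\prod_{i\ne j}(x_j-x_i)$. Since
$(-1)^{j-1}\Delta(x\setminus x_j)\prod_{i\ne j}(x_j-x_i)=\Delta(x)$, division by $\Delta(x)^2$ gives
\eqref{eq_Pl1}.
\end{proof}

Recall the Weyl dimension formula: for $|S|=n$,
\begin{equation}\label{eq_Weyl}
 s_S(1,\dots,1)=\frac1{1!\,2!\cdots(n-1)!}\prod_{u,v\in S,\ u>v}(u-v).
\end{equation}
It shows that \eqref{eq_main} at $t=1$ is a positive multiple of \eqref{eq_main1}. So the second
claim of Theorem \ref{Th_main} follows from the first.

\begin{proof}[Proof of Corollary \ref{Cor_two}]
Apply \eqref{eq_main1} with $I=A\cup W\cup\{u,v\}$, $J=A\cup Y$ and $L=W$. Then
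$I\setminus(J\cup L)=\{u,v\}$. The contributions of $A$ and of $W$ to the function $d$ cancel, and
$Y$ has no elements below $v$. Thus $d(u)=0$ and $d(v)=1$, which proves the positivity.

By \eqref{eq_Weyl}, at $x=(1,\dots,1)$ we have
\[
 \frac{s_{AWv}\,s_{AYu}}{s_{AWu}\,s_{AYv}}=\theta\prod_{y\in Y}\frac{y-u}{y-v}.
\]
This tends to $\theta$ as the elements of $Y$ tend to $+\infty$, so $\theta$ is optimal.
\end{proof}

\begin{remark}
The link with Betti numbers can be seen directly. Suppose that $I\setminus J=\{u_0<\dots<u_m\}$ lies
entirely below $J\setminus I$. Let $c_k$ be the monomial positive sum \eqref{eq_main1} for
$L=\{u_0,\dots,u_{k-1}\}$. Then
\[
 s_{I\setminus u_i}\,s_{J\cup u_i}=\sum_{k=i}^m\frac{c_k}{\prod_{j\le k,\ j\ne i}|u_i-u_j|}.
\]
Indeed, the two triangular systems are mutually inverse, because the divided difference of
$\prod_{j<k}(z-u_j)$ at $u_0,\dots,u_l$ equals $\delta_{kl}$. So the coefficients of any fixed
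monomial in the terms of \eqref{eq_Pl} form a nonnegative combination of the pure Betti diagrams of
\cite{ES}, \cite{BS}.
\end{remark}

\subsection{Proof of Theorem \ref{Th_mono}}

Take integers $u_1<\dots<u_6$ and a set $A$ of $N-3$ other integers. We abbreviate
$s_{A\cup\{u_i,u_j,u_l\}}$ to $[ijl]$.

\begin{proposition}\label{Prop_six}
We have
\begin{equation}\label{eq_six}
 [146][235]-[145][236]=[234][156]-[123][456].
\end{equation}
If $u_4-u_3\ge u_2-u_1$, then this expression is monomial positive.
\end{proposition}
\begin{proof}
Use \eqref{eq_Pl} with $I=A\cup\{u_1,u_4,u_5,u_6\}$ and $J=A\cup\{u_2,u_3\}$. At $u_1,u_4,u_5,u_6$
the difference $n_I-n_J$ takes the values $0,-1,0,1$, and we get \eqref{eq_six}.

Next apply Corollary \ref{Cor_two} with $W=\{u_2,u_3\}$, $Y=\{u_5,u_6\}$, $u=u_1$ and $v=u_4$. It
shows that $[234][156]-\theta\,[123][456]$ is monomial positive for
\begin{equation}\label{eq_theta}
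 \theta=\frac{(u_4-u_2)(u_4-u_3)}{(u_3-u_1)(u_2-u_1)}.
\end{equation}
Our assumption gives $\theta\ge1$, and $[123][456]$ is itself monomial positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th_mono}]
It is enough to work in $N$ variables for every large $N$. Encode $\nu$ by the set
$\{\nu_i+N-i\mid1\le i\le N\}$. Adding a box replaces one element of this set by the next integer,
which is vacant. Hence the three boxes, read from bottom to top, correspond to disjoint pairs of
consecutive integers $(u_1,u_2)$, $(u_3,u_4)$, $(u_5,u_6)$. The diagram $\nu$ is encoded by a set of
the form $A\cup\{u_1,u_3,u_5\}$, and the box $b$ corresponds to the middle pair.

If $a$ is the highest box, then \eqref{eq_D} is $[146][235]-[236][145]$, and Proposition
\ref{Prop_six} applies.

If $a$ is the lowest box, then \eqref{eq_D} is $[245][136]-[236][145]$. The identity
\[
 s_{-S}(x)=(x_1\cdots x_N)^{1-N}s_S(x_1^{-1},\dots,x_N^{-1})
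\]
shows that changing the signs of all indices does not affect monomial positivity. This change
relabels the six points by $i\mapsto7-i$. Our expression becomes $[235][146]-[145][236]$, and
Proposition \ref{Prop_six} applies again.
\end{proof}

\begin{remark}\label{Rem_TP}
The identity \eqref{eq_six} holds for the maximal minors of any $3\times6$ matrix. Consider the
totally positive matrix with columns $(1,z_i,z_i^2)$, where $0<z_1<\dots<z_6$. As $z_4\to z_3$, the
minor $[234]$ tends to zero while $[123][456]$ stays bounded away from zero. So \eqref{eq_six}
becomes negative.
\end{remark}

\section{Three results on vector bundles}\label{Sec_bundles}

All varieties are over $\C$. For an $n$-dimensional space $E$ and a set $S$ of $n$ integers,
$\Sch_SE$ denotes the irreducible $GL(E)$-module with character $s_S$.

Let $\PP(E)$ be the variety of lines in $E$, and let $\mathcal T_E$ be its tautological line bundle.
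For a set $S$ of $n-1$ integers, let $\mathcal B_S$ be the bundle obtained from the quotient
$E/\mathcal T_E$ by applying the rational Schur functor of highest weight $\lambda(S)-(1,\dots,1)$.

\begin{theorem}[Bott, see {\cite[Corollary 4.1.9]{W}}]\label{Th_Bott}
For every $u\in\Z$,
\[
 H^j(\PP(E),\mathcal T_E^{\,u}\otimes\mathcal B_S)=
 \begin{cases}\Sch_{S\cup u}E,&u\notin S\text{ and }j=n_S(u),\\0,&\text{otherwise}.\end{cases}
\]
\end{theorem}

From now on $V=\C^N$ and $G=GL(V)$. We regard $R=\Sym(V^*)$ as the graded ring of polynomials on
$V$.

\begin{theorem}[{\cite[Theorem 3.2]{EFW}}]\label{Th_EFW}
For every set of integers $I=\{u_0<\dots<u_N\}$ there is a $G$-equivariant graded free resolution
\[
 0\to F_N\to\dots\to F_1\to F_0,\qquad F_i=\Sch_{I\setminus u_i}V\otimes R(-u_i),
\]
of an $R$-module of finite length.
\end{theorem}

In \cite{EFW} the generators of $F_i$ are given as a Schur module of the space of linear forms,
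which is $V^*$ here. In our notation its index is $\{u_0+u_N-u_j\mid j\ne i\}$. This module is
$\Sch_{I\setminus u_i}V$ times a power of the determinant that does not depend on $i$, and we have
removed that power.

The \emph{Springer resolution} $\Nt$ is the variety of pairs $(C,\Phi)$, where $C$ is a nilpotent
operator on $V$ and $\Phi$ is a complete flag of $C$-invariant subspaces. It is the cotangent bundle
of the flag variety, so it is smooth of dimension $N(N-1)$.

Let $V_\kappa$ be the irreducible $G$-module of highest weight $\kappa$. On the flag variety take
the equivariant line bundle whose space of sections is $V_\kappa^*$, and let $\mathcal O(\kappa)$ be
its pull-back to $\Nt$. The space $H_\kappa=H^0(\Nt,\mathcal O(\kappa))$ is graded by the degree in
$C$.

\begin{theorem}[\cite{Br}, \cite{He}]\label{Th_Broer}
For $\kappa_1\ge\dots\ge\kappa_N$ we have $H^j(\Nt,\mathcal O(\kappa))=0$ for all $j>0$. The graded
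multiplicity of $V_\lambda^*$ in $H_\kappa$ equals $K_{\lambda\kappa}(t)$.
\end{theorem}

The second statement is usually phrased through Lusztig's $t$-analogue of weight multiplicity, which
for $GL_N$ is the Kostka--Foulkes polynomial \cite[III.6, Example 4]{M}. It implies that, for a
finite-dimensional rational $G$-module $E$, the space $(E\otimes H_\kappa)^G$ is finite-dimensional
and
\begin{equation}\label{eq_coeff}
 \sum_nt^n\dim(E\otimes H_\kappa)^G_n
 =\text{coefficient of $P_\kappa(x;t)$ in the character of $E$}.
\end{equation}

\section{Proof of the main theorem}\label{Sec_proof}

Here is the idea. The differentials in Theorem \ref{Th_EFW} are polynomial in a vector of $V$. We
substitute for this vector the expression $\xi_0v+\xi_1Cv+\dots+\xi_kC^kv$, and then take cohomology
in all three arguments $v$, $\xi$, $C$. The first produces the factor $s_{J\cup u}$, the second
produces $s_{L\cup u}$, and the third extracts a Hall--Littlewood coefficient. The term indexed by
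$u$ ends up in homological degree $d(u)$. If the substitution leaves the complex acyclic, then all
terms of positive degree must cancel, because a sheaf has no cohomology in negative degrees. This
cancellation is the required inequality.

We turn to the details. Let $U=\C^{k+1}$ have coordinates $\xi_0,\dots,\xi_k$, and put
\[
 X=\Nt\times\PP(U)\times\PP(V),\qquad\mathcal K=\mathcal T_U\otimes\mathcal T_V,
\]
with bundles on the factors pulled back to $X$. The variety $X$ is smooth and irreducible, and
\[
 \dim X=N(N-1)+k+N-1.
\]
The group $G\times\C^*$ acts on $X$. The action of $G$ is the natural one, and it is trivial on $U$.
An element $t\in\C^*$ acts by $C\mapsto t^{-1}C$ and $\xi_l\mapsto t^l\xi_l$, and it fixes $V$. With
this convention a section of degree $n$ in $C$ has weight $t^n$, and $U$ has character
$1+t+\dots+t^k$. The formula
\[
 \sigma(\xi\otimes v)=\sum_{l=0}^k\xi_l\,C^lv
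\]
defines an equivariant morphism $\sigma:\mathcal K\to V\otimes\mathcal O_X$.

\begin{lemma}\label{Lem_codim}
The zero set of $\sigma$ has codimension at least $N$ in $X$.
\end{lemma}
\begin{proof}
Let $\mathrm{St}$ be the Steinberg variety of triples $(C,\Phi,\Phi')$, where $C$ is nilpotent and
preserves both complete flags. The pairs $(\Phi,\Phi')$ fall into finitely many $G$-orbits. An orbit
of relative position $w$ has dimension $\binom N2+\ell(w)$, where $\ell(w)$ is the length of $w$.
The operators $C$ over a point of this orbit form a vector space of dimension $\binom N2-\ell(w)$.
Hence $\dim\mathrm{St}=N(N-1)$.

For $1\le i\le N$, let $Z_i$ be the part of the zero set of $\sigma$ on which $C^iv=0$ and
$C^{i-1}v\ne0$. These parts cover the zero set. On $Z_i$ the vectors $v,Cv,\dots,C^{i-1}v$ are
linearly independent, so $\sigma=0$ says that $\xi_l=0$ for all $l<i$. Thus $Z_i$ is empty for
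$i>k$, and for $i\le k$ the point $[\xi]$ is confined to a fixed $\PP^{k-i}$.

The same vectors span a $C$-invariant subspace of dimension $i$. This subspace is the $i$th member
$\Phi'_i$ of some complete $C$-invariant flag $\Phi'$. So the triple $(C,\Phi,[v])$ lies in the
image of
\[
 \{(C,\Phi,\Phi',[v])\mid(C,\Phi,\Phi')\in\mathrm{St},\ v\in\Phi'_i\},
\]
which is a $\PP^{i-1}$-bundle over $\mathrm{St}$. We conclude that
\[
 \dim Z_i\le N(N-1)+(i-1)+(k-i)=\dim X-N.\qedhere
\]
\end{proof}

Write $I=\{u_0<\dots<u_N\}$. The differential $F_i\to F_{i-1}$ of Theorem \ref{Th_EFW} is given by a
$G$-equivariant map
\[
 \Sch_{I\setminus u_i}V\to\Sch_{I\setminus u_{i-1}}V\otimes\Sym^{u_i-u_{i-1}}(V^*).
\]
Evaluation of polynomials on $\sigma$ maps $\Sym^e(V^*)\otimes\mathcal O_X$ to $\mathcal K^{-e}$. We
therefore obtain a $G\times\C^*$-equivariant complex of vector bundles on $X$,
\begin{equation}\label{eq_complex}
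 0\to\mathcal F_N\to\dots\to\mathcal F_1\to\mathcal F_0,\qquad
 \mathcal F_i=\Sch_{I\setminus u_i}V\otimes\mathcal K^{u_i}.
\end{equation}

\begin{lemma}\label{Lem_res}
The complex \eqref{eq_complex} is a resolution of the sheaf
$\mathcal M=\operatorname{coker}(\mathcal F_1\to\mathcal F_0)$.
\end{lemma}
\begin{proof}
A graded module of finite length is supported at $0\in V$. So the complex $F_\bullet$ is locally
split exact on $V\setminus\{0\}$. After a local trivialization of $\mathcal K$, the complex
\eqref{eq_complex} is the pull-back of $F_\bullet$ along $\sigma$. Hence its homology is supported
on the zero set of $\sigma$.

Suppose that the homology in positive degrees is nonzero, and localize at the generic point of an
irreducible component of its support. The local ring is regular, and its dimension is at least $N$
by Lemma \ref{Lem_codim}. Over this ring we have a complex of free modules of length $N$ whose
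homology in positive degrees has finite length. The acyclicity lemma \cite[Lemma 20.11]{Ei} says
that this homology vanishes, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th_main}]
Fix $\kappa$ and consider the equivariant vector bundle
\[
 \mathcal G=\mathcal O(\kappa)\boxtimes\mathcal B_L\boxtimes\mathcal B_J
\]
on $\Nt\times\PP(U)\times\PP(V)$. By Lemma \ref{Lem_res}, the complex
$\mathcal F_\bullet\otimes\mathcal G$ resolves $\mathcal M\otimes\mathcal G$. So there is a spectral
sequence of rational $G\times\C^*$-modules
\begin{equation}\label{eq_ss}
 E_1^{-i,j}=H^j(X,\mathcal F_i\otimes\mathcal G)\ \Longrightarrow\
 H^{j-i}(X,\mathcal M\otimes\mathcal G).
\end{equation}
Call $i-j$ the \emph{degree} of the term in position $(-i,j)$. Every differential lowers the degree
by one, and the limit vanishes in all positive degrees.

Let us compute the first page. Put $u=u_i$, so that $i=n_I(u)$. We use the K\"unneth formula with
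Theorems \ref{Th_Bott} and \ref{Th_Broer}. If $u\in J\cup L$, then $\mathcal F_i\otimes\mathcal G$
has no cohomology. Otherwise its only cohomology occurs for $j=n_J(u)+n_L(u)$, and it equals
\[
 \Sch_{I\setminus u}V\otimes\Sch_{J\cup u}V\otimes H_\kappa\otimes\Sch_{L\cup u}U.
\]
This term has degree $d(u)$. By \eqref{eq_coeff}, the $\C^*$-character of its $G$-invariant part is
the coefficient of $P_\kappa(x;t)$ in
\[
 s_{L\cup u}(1,t,\dots,t^k)\,s_{I\setminus u}(x)\,s_{J\cup u}(x).
\]

Now fix $n\in\Z$, and in \eqref{eq_ss} pass to the $G$-invariant vectors of weight $t^n$. This
operation is exact because $G\times\C^*$ is reductive. It yields a spectral sequence of
finite-dimensional spaces. Let $e_d$ and $h_d$ be the total dimensions in degree $d$ of its first
page and of its limit. Let $r_d$ be the sum, over all pages, of the ranks of the differentials
leaving degree $d$. Then
\[
 e_d=h_d+r_d+r_{d+1},\qquad h_d=0\ \text{ for }d\ge1.
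\]
Only finitely many of these numbers are nonzero, and therefore
\[
 \sum_{d\ge0}(-1)^de_d=h_0+r_0\ge0.
\]
The left-hand side is exactly the coefficient of $t^nP_\kappa(x;t)$ in \eqref{eq_main}.
\end{proof}

\section{Monotonicity for extreme characters}\label{Sec_growth}

Theorem \ref{Th_mono} implies that \eqref{eq_D} is nonnegative at the points $\omega\in\Omega$ with
$\beta=0$. To cover all of $\Omega$ we use the identity \eqref{eq_Pl1}.

In this section index sets consist of nonnegative integers, and $s_S$ denotes the element
$s_{\lambda(S)}$ of $\Lambda$. For $\omega\in\Omega$ put $\gamma=1-\sum(\alpha_i+\beta_i)$. We use
two standard facts, see \cite{BO}. First, for any summable nonnegative sequences $\alpha,\beta$ and
any $\gamma\ge0$, the homomorphism
\begin{equation}\label{eq_spec}
 p_m\mapsto\gamma\,\delta_{m,1}+\sum_i\alpha_i^m-\sum_i(-\beta_i)^m
\end{equation}
is nonnegative on Schur functions, and it is strictly positive on them if $\gamma>0$. Second,
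exchanging $\alpha$ with $\beta$ has the effect of transposing Young diagrams.

\begin{lemma}\label{Lem_four}
Let $0\le u<v<w<y$ be integers outside a finite set $B\subset\Z_{\ge0}$. At every $\omega\in\Omega$
we have
\[
 (v-u)\,s_{Bvw}\,s_{Buy}\ \ge\ (w-v)\,s_{Buv}\,s_{Bwy}.
\]
\end{lemma}
\begin{proof}
Let $I=B\cup\{u,v,w\}$ and $J=B\cup y$. For $f\in\Lambda$, let $f^{\pm z}\in\Lambda[z]$ be the result
of the substitution $p_m\mapsto p_m\pm z^m$. Define a polynomial
\[
 \Psi(z)=z\,s_I^{+z}\,s_J^{-z}=\sum_{m\ge1}f_mz^m,\qquad f_m\in\Lambda,\quad f_1=s_Is_J.
\]
Add $v$ times \eqref{eq_Pl} to \eqref{eq_Pl1}. In $N=|B|+2$ variables we get
\begin{equation}\label{eq_four}
 (v-u)\,s_{Bvw}\,s_{Buy}-(w-v)\,s_{Buv}\,s_{Bwy}=\sum_{j=1}^N\Psi(x_j)=\sum_{m\ge1}p_mf_m.
\end{equation}
Shifting all indices by $1$ and adjoining $0$ to $B$ increases $N$ by one, and it changes none of
the diagrams or coefficients involved. So the outer expressions in \eqref{eq_four} are equal in
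$\Lambda$.

At $\omega$, the last sum equals
\[
 \gamma\,s_Is_J+\sum_i\Psi(\alpha_i)-\sum_i\Psi(-\beta_i).
\]
The substitution $p_m\mapsto p_m+z^m$ repeats the parameter $\alpha_i$ if $z=\alpha_i$, and it
deletes the parameter $\beta_i$ if $z=-\beta_i$. The substitution $p_m\mapsto p_m-z^m$ deletes
$\alpha_i$ or repeats $\beta_i$, respectively. In each case we obtain a homomorphism of the form
\eqref{eq_spec}. Hence $\Psi(\alpha_i)\ge0$ and $\Psi(-\beta_i)\le0$.
\end{proof}

\begin{proposition}\label{Prop_Thoma}
The expression \eqref{eq_D} is nonnegative at every $\omega\in\Omega$.
\end{proposition}
\begin{proof}
Replacing $\omega$ by $(1-\varepsilon)\omega$ and letting $\varepsilon\to0$, we may assume that
$\gamma>0$. By transposition we may also assume that $a$ is the highest of the three boxes. In the
notation of the proof of Theorem \ref{Th_mono}, the expression \eqref{eq_D} then equals
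$[234][156]-[123][456]$. This is an identity in $\Lambda$, because \eqref{eq_six} holds for all
large $N$.

Lemma \ref{Lem_four}, applied with $B=A\cup u_6$ and with $B=A\cup u_2$, gives
\begin{align*}
 (u_2-u_1)\,[246][156]&\ge(u_4-u_2)\,[126][456],\\
 (u_3-u_1)\,[234][126]&\ge(u_4-u_3)\,[123][246].
\end{align*}
Multiply these inequalities and cancel the positive number $[246][126]$. We obtain
$[234][156]\ge\theta\,[123][456]$ with $\theta$ as in \eqref{eq_theta}. Here $\theta=1$, since
$u_2-u_1=u_4-u_3=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th_growth}]
Both claims survive the limit $(1-\varepsilon)\omega\to\omega$, so we assume $\gamma>0$. Then every
diagram lies in the support.

The dominance order is generated by moves of a single box. For the first claim we can therefore take
$\mu=\nu+b$ and $\hat\mu=\nu+c$, where $b$ lies in row $i$ and $c$ lies in a row $j>i$. Let $\pi_r$
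and $\hat\pi_r$ be the probabilities that the chain adds a box in row $r$ to $\mu$ and to $\hat\mu$,
respectively.

Let $r<i$. If row $r$ has no box addable to $\nu$, then $\pi_r=\hat\pi_r=0$. If it has one, then
Proposition \ref{Prop_Thoma} gives $\pi_r\ge\hat\pi_r$. Now let $r>j$. If row $r$ has no box addable
to $\nu$, then $\pi_r=0$. If it has one, then Proposition \ref{Prop_Thoma}, with $c$ as the middle
box, gives $\pi_r\le\hat\pi_r$. Since $\pi$ and $\hat\pi$ are probability vectors, it follows that
\begin{equation}\label{eq_cdf}
 \sum_{r\le l}\pi_r\ge\sum_{r\le l}\hat\pi_r\qquad\text{for all $l<i$ and all $l\ge j$.}
\end{equation}

Sample rows $r\sim\pi$ and $\hat r\sim\hat\pi$ by inverting their distribution functions at the same
uniform random number, and let $\lambda,\hat\lambda$ be the resulting diagrams. Then
\[
 \sum_{m\le l}(\lambda_m-\hat\lambda_m)
 =\mathbf 1_{i\le l<j}+\mathbf 1_{r\le l}-\mathbf 1_{\hat r\le l}.
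\]
This is clearly nonnegative for $i\le l<j$, and \eqref{eq_cdf} makes it nonnegative for all other
$l$. So $\lambda\ge\hat\lambda$ almost surely, which proves the first claim.

We prove the second claim by induction on $n$, using a standard argument for monotone chains,
cf.\ \cite{Ha}. The case $n=1$ is trivial. Let $f,g$ be increasing functions on $\Y_{n+1}$, and let
$\mu\in\Y_n$ be the previous state of the chain. Then
\[
 \Cov(f,g)=\mathbb E\bigl[\Cov(f,g\mid\mu)\bigr]
 +\Cov\bigl(\mathbb E[f\mid\mu],\,\mathbb E[g\mid\mu]\bigr).
\]
The diagrams obtained from $\mu$ by adding one box are linearly ordered by dominance. So the first
term is nonnegative by Chebyshev's inequality for similarly ordered functions. By the first claim,
both conditional expectations are increasing functions of $\mu$. So the second term is nonnegative
by the induction hypothesis.
\end{proof}

\end{document}
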